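\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\lab}[2]{\ensuremath{\textbf{\textit{#1}}_{#2}}}
\newcommand{\itm}[2]{\medskip\noindent$\bullet$ \lab{#1}{#2}}
\newcommand{\fin}{\ensuremath{\blacksquare}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\title{\large{On the Exact Extent to Which the Commutator\\ Governs Measurement Errors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{flushright}
\textsc{motto:} ``It is the theory that decides what can be observed''\\
A. Einstein, as reported by W. Heisenberg
\end{flushright}

\begin{abstract}
We determine, up to absolute constants and for every nondecreasing transport cost, how accurately observables of given range and given commutator can be measured together in the worst case. For norms at most $1$ and commutator norm $\delta$, the Wasserstein error of order $\alpha$ behaves as $\sqrt\delta$ if $\alpha<2$, as $\sqrt{\delta\log(1/\delta)}$ if $\alpha=2$, and as $\delta^{1/\alpha}$ if $\alpha>2$. One Arthurs--Kelly measurement attains all these orders. There are unbounded observables with arbitrarily small commutator for which no joint measurement has both quadratic errors finite.
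\end{abstract}

\section{Introduction}

The name Uncertainty Relations (UR) covers two formulas. One is Heisenberg's estimate for the errors of a joint measurement of conjugate observables,
\begin{equation}\label{eq:1}
\mathrm{error}(A)\cdot\mathrm{error}(B)\gtrsim\hbar .
\end{equation}
The other is Robertson's inequality for standard deviations,
\begin{equation}\label{eq:2}
\Delta_\psi A\cdot\Delta_\psi B\ge\tfrac12\left|\langle[A,B]\rangle_\psi\right| .
\end{equation}
Dumitru \cite{Dum} argues that \eqref{eq:2} has no real connection with Quantum Measurements (QMS), and that errors should be defined by comparing the statistics at the input and at the output of a device. His argument is qualitative. We adopt this view of errors and ask a precise question: what accuracy of joint measurement does a bound on the commutator guarantee?

The standard way to compare such statistics is a transport distance, maximized over states. It is due to Werner \cite{Wer} and to Busch, Lahti and Werner \cite{BLW}, who proved sharp forms of \eqref{eq:1} for position and momentum. Qubits \cite{BLWq} and angular momentum \cite{DSW} have also been treated, and for a given finite system the optimal errors can be computed by a semidefinite program \cite{SRW}. See \cite{Con} for a recent review. For general observables, commutators give \emph{lower} bounds on the noise of a joint measurement \cite{Jan,Pol}.

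The closest \emph{upper} bounds known to us come from the theory of almost commuting matrices. Let two Hermitian matrices have norms at most $1$ and commutator norm $\delta$. Hastings \cite{Has} constructed soft measurements with root-mean-square deviation $O(\sqrt\delta)$. This deviation compares readings with operators, and it is not a distance between distributions. Kachkovskiy and Safarov \cite{KS} found commuting matrices within $O(\sqrt\delta)$ of the given ones. Together with the logarithmic estimate for Lipschitz functions of operators \cite{AP}, their theorem gives Wasserstein errors $O(\sqrt\delta\log(1/\delta))$ of order one, and hence $O(\delta^{1/4}\sqrt{\log(1/\delta)})$ of order two. We replace these by $\sqrt\delta$ and $\sqrt{\delta\log(1/\delta)}$, prove that neither can be improved, and obtain the corresponding result for every cost and any number of observables.

The results are listed in Section 2 and proved in Section 3. Section 4 draws their consequences for \eqref{eq:1}, \eqref{eq:2} and the description of QMS. Section 5 refutes three natural extrapolations, and Section 6 concludes.

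\section{The main assertions}

A \emph{joint measurement} of self-adjoint operators $A^{(1)},\dots,A^{(m)}$ is a normalized positive operator valued measure $M$ on $\R^m$. Its marginals are denoted by $M_j$. A \emph{cost} is a nondecreasing function $\Gamma:[0,\infty)\to[0,\infty)$ with $\Gamma(0)=0$. Following \cite{BLW,SRW}, the \emph{error} of $M_j$ relative to an observable $A$ is
\[
\varepsilon_\Gamma(M_j,A)=\sup_\rho\,\inf\,\E\,\Gamma(|\xi-\eta|).
\]
Here the reading $\xi$ has the distribution of $M_j$ in the state $\rho$, the ideal value $\eta$ has the distribution of $A$ in $\rho$, and the infimum is over all couplings of these two distributions. For $\Gamma(s)=s^\alpha$, $1\le\alpha<\infty$, the Wasserstein error of order $\alpha$ is $\Delta_\alpha=\varepsilon_\Gamma^{1/\alpha}$.

We say that a family of bounded observables has \emph{commutator bound} $c$ if
\begin{equation}\label{eq:c}
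\max_j\sum_{l}\big\|[A^{(j)},A^{(l)}]\big\|\le c .
\end{equation}
For a pair this reads $\|[A,B]\|\le c$. For $m\ge2$ and $0<c\le L^2$ put
\[
\mathcal E_\Gamma^m(c,L)=\sup\ \inf_M\ \max_j\ \varepsilon_\Gamma(M_j,A^{(j)}),
\]
where the supremum is over all families of $m$ observables, on any Hilbert space, with commutator bound $c$ and norms at most $L$. We prove the following Assertions ($\textbf{\textit{A}}$).

\itm{A}{1} (a law for the tails): There is an absolute constant $K_0\ge1$ with the following property. Every family with commutator bound $c>0$ has a joint measurement such that, for each $j$ and each state, the reading $\xi$ and the ideal value $\eta$ of $A^{(j)}$ admit a coupling with
\begin{equation}\label{eq:tail}
\Prob(|\xi-\eta|>s)\le\frac{K_0\,c}{s^2}\qquad\text{for all }s>0 .\quad\fin
\end{equation}

\itm{A}{2} (an obstruction on all scales at once): For each $n\ge1$ there are real symmetric matrices $A,B$ of size $4^n$ with
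\[
\|A\|=\|B\|\le12\cdot100^n,\qquad\|[A,B]\|\le3,\qquad\|A-B\|\le0.03,
\]
such that every joint measurement and every cost satisfy
\begin{equation}\label{eq:low}
\varepsilon_\Gamma(M_1,A)+\varepsilon_\Gamma(M_2,B)\ge\frac1{64}\sum_{k=1}^n100^{-2k}\,\Gamma(100^k/4).\quad\fin
\end{equation}

\itm{A}{3} (main theorem): Let $Z$ be a random variable with density proportional to $s^{-3}$ on $[\sqrt c,2L]$. With the absolute constants $\kappa=10^{-7}$ and $K_1=2\sqrt{K_0}$,
\begin{equation}\label{eq:main}
\kappa\,\E\,\Gamma(\kappa Z)\le\mathcal E^m_\Gamma(c,L)\le\E\,\Gamma(K_1Z)
\end{equation}
for every cost, every $m\ge2$ and all $0<c\le L^2$. In particular, up to factors depending only on $\alpha$, the worst case of the optimal error $\Delta_\alpha$ is
\begin{equation}\label{eq:three}
\begin{cases}
\sqrt c, & 1\le\alpha<2,\\[2pt]
\sqrt{c\,\log(2L/\sqrt c)}, & \alpha=2,\\[2pt]
c^{1/\alpha}L^{1-2/\alpha}, & \alpha>2.
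\end{cases}\qquad\fin
\end{equation}

\medskip
For a pair of possibly unbounded self-adjoint operators, commutator bound $c$ means that $\|[e^{isA},e^{itB}]\|\le c|st|$ for all real $s,t$. This agrees with \eqref{eq:c} for bounded operators. It holds for position and momentum with $c=\hbar$.

\itm{A}{4} (unlimited range): Let $c>0$.

(a) Every pair with commutator bound $c$ has a joint measurement satisfying \eqref{eq:tail}. Both its errors are at most $2c\int_{\sqrt c}^\infty\Gamma(K_1s)s^{-3}ds$, so they are finite whenever
\begin{equation}\label{eq:int}
\int_1^\infty\Gamma(s)\,s^{-3}\,ds<\infty .
\end{equation}

(b) There is a pair with commutator bound $c$, with orthonormal eigenbases and with $\|A-B\|\le\sqrt c$, such that for every cost violating \eqref{eq:int} every joint measurement has an infinite error. This applies in particular to $\Delta_2$. \fin

\section{Grounds for the assertions \lab{A}{1} -- \lab{A}{4}}

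The proofs are arranged as Reasons ($\textbf{\textit{R}}$). Reasons \lab{R}{1} -- \lab{R}{4} prove \lab{A}{1}, reasons \lab{R}{5} and \lab{R}{6} prove \lab{A}{2}, and the last two deduce \lab{A}{3} and \lab{A}{4}. The letter $K$ denotes absolute constants, which may change from line to line.

\itm{R}{1} (the measurement): Dividing the observables by $\sqrt c$, we may take $c=1$. We couple each observable to its own Gaussian pointer, as Arthurs and Kelly \cite{AK} did for position and momentum. For $p\in\R^m$ let
\[
H(p)=\sum_lp_lA^{(l)},\qquad\varphi(p)=(2\pi)^{-m/4}e^{-|p|^2/4}.
\]
Define an isometry $V:\mathcal H\to L^2(\R^m;\mathcal H)$ by $(V\psi)(p)=\varphi(p)e^{-iH(p)}\psi$. The pointers $X_l=i\,\partial/\partial p_l$ have a joint spectral measure $\mathsf E$, and we take $M=V^*\mathsf EV$.

It suffices to treat the first marginal. Write $A=A^{(1)}$, $X=X_1$ and
\begin{gather*}
\tau_p(T)=e^{iH(p)}Te^{-iH(p)},\qquad C(p)=i[H(p),A],\\
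w(p)=\sum_{l\ge2}|p_l|\,\|[A^{(l)},A]\|.
\end{gather*}
Neither $C$ nor $w$ depends on $p_1$, and $\|C(p)\|\le w(p)$. In \lab{R}{1} and \lab{R}{2}, $\E$ is the mean over the standard normal density $\varphi^2$. By \eqref{eq:c} and Minkowski's inequality, $\E w^2\le1$.

Duhamel's formula gives $i\,\partial_{p_1}e^{-iH(p)}=e^{-iH(p)}(A+b(p))$, where
\[
b(p)=\int_0^1(\tau_{\sigma p}(A)-A)\,d\sigma=\int_0^1(1-\sigma)\,\tau_{\sigma p}(C(p))\,d\sigma .
\]
The operator $b(p)$ is self-adjoint and has norm at most $w(p)/2$. Thus $V$ maps into the domain of $X$, and $N=XV-VA$ acts as
\[
(N\psi)(p)=\varphi(p)e^{-iH(p)}\big(b(p)-ip_1/2\big)\psi .
\]
Therefore
\begin{equation}\label{eq:N}
N^*N=\E\,(b^2+p_1^2/4)\le\tfrac12,\qquad a:=V^*N=\E\,b=a^*,\qquad\|a\|\le\tfrac12 .
\end{equation}
The bound on $N$ is a mean-square estimate of the kind found in \cite{Has}. To pass to distributions we need finer information on the bias $a$. \fin

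\itm{R}{2} (regularity of the bias): Let $\theta_t(T)=e^{itA}Te^{-itA}$. We claim that
\begin{equation}\label{eq:zyg}
D_t:=\theta_t(a)+\theta_{-t}(a)-2a\qquad\text{satisfies}\qquad\|D_t\|\le5|t| .
\end{equation}

For bounded self-adjoint $T,T'$, differentiating $e^{ivT}e^{ivT'}e^{i(1-v)(T+T')}$ in $v$ gives the usual estimate $\|e^{iT}e^{iT'}-e^{i(T+T')}\|\le\frac12\|[T,T']\|$. With $T=tA$ and $T'=\sigma H(p)$ it yields
\[
\big\|\theta_t\tau_{\sigma p}(C(p))-\tau_{\sigma p+te_1}(C(p))\big\|\le|t|\,\sigma\,w(p)^2 .
\]
Write $a=\int_0^1(1-\sigma)a_\sigma\,d\sigma$ with $a_\sigma=\E\,\tau_{\sigma p}(C(p))$. Since $C$ does not depend on $p_1$, the shift by $te_1$ can be moved onto the standard normal density $\gamma$ of $p_1$. Hence
\begin{align*}
\|\theta_t(a_\sigma)+\theta_{-t}(a_\sigma)-2a_\sigma\|
&\le2|t|\sigma+\|\gamma(\cdot-t/\sigma)+\gamma(\cdot+t/\sigma)-2\gamma\|_{L^1}\\
&\le2|t|\sigma+\min(4,t^2/\sigma^2),
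\end{align*}
where we used $\E w\le1$ and $\|\gamma''\|_{L^1}=4\gamma(1)<1$. Now $\int_0^1(1-\sigma)2\sigma\,d\sigma=\frac13$ and $\int_0^\infty\min(4,t^2/\sigma^2)\,d\sigma=4|t|$. This proves \eqref{eq:zyg}.

For $r>0$ split $a=a'+a''$, where $a''=\int\theta_{t/r}(a)\gamma(t)\,dt$. The functions $\gamma$ and $\gamma''$ are even, with integrals $1$ and $0$. Integrating by parts in the second formula below, we get
\[
a'=-\frac12\int D_{t/r}\,\gamma(t)\,dt,\qquad[A,[A,a'']]=-\frac{r^2}2\int D_{t/r}\,\gamma''(t)\,dt .
\]
So \eqref{eq:zyg} gives
\begin{equation}\label{eq:split}
\|a'\|\le K/r,\qquad\|[A,[A,a'']]\|\le Kr .\quad\fin
\end{equation}

\itm{R}{3} (smooth functions of the reading): For a bounded $C^1$ function $h$ put
\[
\Lambda(h)=V^*h(X)V-h(A)-\tfrac12\big(h'(A)a+a\,h'(A)\big).
\]
We claim that, if $h$ is smooth and $h'$ has compact support, then for every $s>0$
\begin{equation}\label{eq:Lam}
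\|\Lambda(h)\|\le K\big(s^{-1}\|h'\|_\infty+s^2\|h''''\|_\infty\big).
\end{equation}
We decompose $h$ into scales, as is customary for functions of perturbed operators \cite{AP}.

Let $z=x\pm ir$ with $r>0$, and let $G=(A-z)^{-1}$ and $\tilde G=(X-z)^{-1}$. The definition of $N$ gives $\tilde GV=VG-\tilde GNG$ and $V^*\tilde G=GV^*-GN^*\tilde G$. Hence $V^*\tilde GV=G-GaG+GN^*\tilde GNG$, that is,
\begin{equation}\label{eq:res}
\Lambda\big((\cdot-z)^{-1}\big)=GN^*\tilde GNG+\tfrac12[G,[G,a]] .
\end{equation}
By the spectral theorem, $\int\|G\psi\|^2dx=\int\|G^*\psi\|^2dx=\pi\|\psi\|^2/r$. For $u\in L^1\cap L^\infty$ and a bounded continuous operator family $T_x$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{eq:sand}
\Big\|\int u(x)\,GT_xG\,dx\Big\|\le\frac\pi r\,\|u\|_\infty\sup_x\|T_x\| .
\end{equation}
We integrate \eqref{eq:res} against $u(x)$, using the splitting \eqref{eq:split} at the same $r$. There are three terms.

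(i) For the first term of \eqref{eq:res}, $\|N^*\tilde GN\|\le1/r$.

(ii) We have $[G,[G,a'']]=G\,\big(G[A,[A,a'']]G\big)\,G$, and the middle factor has norm at most $K/r$.

(iii) We have $[G,[G,a']]=G^2a'-2Ga'G+a'G^2$ with $\|a'\|\le K/r$. For the two outer summands we use \eqref{eq:sand} with $T_x=1$ and multiply by $a'$ afterwards.

Each term contributes at most $K\|u\|_\infty/r^2$. The Poisson kernel $\mathcal P_r(y)=\frac1\pi\operatorname{Im}(y-ir)^{-1}$ is a combination of the two resolvents, so
\begin{equation}\label{eq:pois}
\|\Lambda(\mathcal P_r*u)\|\le K\|u\|_\infty/r^2 .
\end{equation}

Suppose first that $h$ itself has compact support. The Fourier transform of $\mathcal P_r$ is $e^{-r|\omega|}$, and $\int_0^\infty(r\omega)^4e^{-2r|\omega|}\,dr/r=3/8$ for $\omega\ne0$. Therefore
\[
h=\frac83\int_0^\infty\mathcal P_r*u_r\,\frac{dr}r,\qquad u_r=r^4\,\mathcal P_r*h''''=r^4\,\mathcal P_r'''*h' .
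\]
The truncated integrals converge uniformly together with their first derivatives, by dominated convergence on the Fourier side. So $\Lambda$ may be applied under the integral. Use \eqref{eq:pois} with $\|u_r\|_\infty\le r^4\|h''''\|_\infty$ for $r\le s$, and with $\|u_r\|_\infty\le Kr\|h'\|_\infty$ for $r>s$. This gives \eqref{eq:Lam}.

In general, replace $h$ by $h\,\chi(\cdot/t)$, where $\chi$ is a smooth compactly supported function equal to $1$ near $0$. As $t\to\infty$, the two derivative norms converge to those of $h$, and the operators converge strongly to $\Lambda(h)$. \fin

\itm{R}{4} (the coupling): Fix a state. Realize $\xi$ and $\eta$ as nondecreasing functions of one uniform random variable. We test this quantile coupling with smooth staircases. For a related use of smooth test functions in transport on the line, see \cite{Rio}.

Fix a smooth nondecreasing $\vartheta$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Taylor's formula for the nonnegative function $1-\vartheta$ gives $1-\vartheta\ge\beta\,\vartheta'^2$, with $\beta=(2\|\vartheta''\|_\infty)^{-1}$. For $s>0$ and a finite set $J\subset\mathbb Z$ put
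\[
f(x)=\sum_{j\in J}\mathbf 1_{x>(j+1)s},\qquad h(x)=\sum_{j\in J}\vartheta(x/s-j),\qquad g(x)=\sum_{j\in J}\mathbf 1_{x>js}.
\]
The derivatives of the steps do not overlap. Consequently
\[
f\le h,\qquad h+\beta s^2h'^2\le g,\qquad\|h'\|_\infty\le K/s,\qquad\|h''''\|_\infty\le K/s^4,
\]
with $K$ independent of $J$. Completing the square gives
\[
\tfrac12\big(h'(A)a+a\,h'(A)\big)\le\beta s^2h'(A)^2+\frac{a^2}{4\beta s^2}.
\]
Together with \eqref{eq:N} and \eqref{eq:Lam}, this yields the operator inequality
\[
V^*f(X)V\le V^*h(X)V\le g(A)+K/s^2 .
\]
Taking expectations, we find for every finite $J$
\[
\sum_{j\in J}\big[\Prob(\xi>(j+1)s)-\Prob(\eta>js)\big]\le K/s^2 .
\]
In the quantile coupling, one of the events $\{\xi>(j+1)s\}$ and $\{\eta>js\}$ contains the other. So the positive part of the $j$-th bracket equals $\Prob(\xi>(j+1)s,\ \eta\le js)$. Letting $J$ exhaust the indices with positive bracket, we see that these probabilities have sum at most $K/s^2$.

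If $\xi-\eta>2s$, then $\xi>(j+1)s$ and $\eta\le js$ for $j=\lceil\eta/s\rceil$. Hence $\Prob(\xi-\eta>2s)\le K/s^2$. Replacing $(A,X,a)$ by $(-A,-X,-a)$ preserves \eqref{eq:N} and \eqref{eq:zyg}, and gives the same bound for $\eta-\xi$ in the same coupling. This proves \lab{A}{1}. \fin

\itm{R}{5} (the matrices): A qubit pair with level spacing $\ell$ and relative angle $\ell^{-2}$ has a commutator of order one and forces a quadratic cost of order one. If $n$ such pairs on different scales are simply added, their commutators add as well. We use auxiliary qubits to place the commutators in mutually orthogonal subspaces, while the costs continue to add.

Take $2n$ qubits with basis $|u,v\rangle$, where $u,v\in\{0,1\}^n$, and put $\ell_k=100^k$. Let $A$ be diagonal with eigenvalues
\[
d(u,v)=\sum_{k=1}^n\ell_k\,(u_k+10v_k)<12\cdot100^n .
\]
The bits are thus decimal digits of the eigenvalue. If the highest place at which two eigenvalues differ has value $\ell$, their distance lies in $[\ell/2,2\ell]$.

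Let $J_k$ act as $|1\rangle\langle0|-|0\rangle\langle1|$ on the qubit $u_k$, and let $W_k$ flip $v_k$. Define the projections $\Omega_k=\prod_{j<k}(1+W_j)/2$ for $1\le k\le n+1$, with $\Omega_1=1$, and put
\[
C=\sum_{k=1}^n\big(J_k\Omega_k-J_k\Omega_kW_k\big)=2\sum_{k=1}^nJ_k\,(\Omega_k-\Omega_{k+1}).
\]
The projections $\Omega_k-\Omega_{k+1}$ are mutually orthogonal and commute with all the unitaries $J_j$. Hence $\|C\|\le2$.

Let $S_k$ and $S_k'$ be obtained from $J_k\Omega_k$ and $J_k\Omega_kW_k$ by dividing each nonzero entry by $(d-d')^2$, where $d,d'$ are the eigenvalues labelling its row and column. The matrix $S=\sum_k(S_k-S_k')$ is real and antisymmetric, and $[A,[A,S]]=C$.

In $J_k\Omega_k$ and $J_k\Omega_kW_k$ all absolute row sums and column sums equal $1$. The highest place changed has value $\ell_k$ and $10\ell_k$, respectively. Schur's test therefore gives
\begin{equation}\label{eq:schur}
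\|S_k\|\le\frac4{\ell_k^2},\quad\|S_k'\|\le\frac{0.04}{\ell_k^2},\quad\|[A,S_k]\|\le\frac2{\ell_k},\quad\|[A,S_k']\|\le\frac{0.2}{\ell_k}.
\end{equation}
Summing, $\|S\|\le5\cdot10^{-4}$ and $\|[A,S]\|\le0.03$.

Define $B=e^SAe^{-S}$ and $A_t=e^{-tS}Ae^{tS}$. Then $B-A=\int_0^1e^{tS}[S,A]e^{-tS}dt$, so $\|B-A\|\le0.03$. Likewise $\|A_t-A\|\le t\|[S,A]\|$. Finally
\[
[A,B]=\int_0^1e^{tS}\,[A_t,[S,A]]\,e^{-tS}dt,
\]
whence $\|[A,B]\|\le\|C\|+\|[S,A]\|^2\le3$. \fin

\itm{R}{6} (the lower bound): Let $M$ be any joint measurement. Round each reading to the nearest eigenvalue, breaking ties downwards. Let $E_k$ and $F_k$ be the effects that the rounded first and second reading, respectively, have digit $u_k=1$. Their ideal counterparts are the projection $P_k$ onto $u_k=1$ and $Q_k=e^SP_ke^{-S}$.

\emph{Step 1: the costs of the digits add.} Put $\Gamma_0=0$ and $\Gamma_k=\Gamma(\ell_k/4)$. Let $\hat x$ be the rounding of a reading $x$, and let $y$ be an eigenvalue. Then $|\hat x-y|\le2|x-y|$. So $u_k(\hat x)\ne u_k(y)$ implies $|x-y|\ge\ell_k/4$, and by telescoping
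\[
\sum_k(\Gamma_k-\Gamma_{k-1})\,\mathbf 1_{u_k(\hat x)\ne u_k(y)}\le\Gamma(|x-y|).
\]
In any coupling, two bits disagree with probability at least the difference of their means. Hence, for every unit vector $\Psi$,
\begin{multline}\label{eq:add}
\varepsilon_\Gamma(M_1,A)+\varepsilon_\Gamma(M_2,B)\\
\ge\sum_k(\Gamma_k-\Gamma_{k-1})\big(|\langle E_k-P_k\rangle_\Psi|+|\langle F_k-Q_k\rangle_\Psi|\big).
\end{multline}

\emph{Step 2: reduction to one qubit.} Fix $k$, and let $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$. For an operator $T$, let $\overline T$ be its partial expectation with all $v$-qubits in the state $|+\rangle$ and all qubits $u_j$, $j\ne k$, maximally mixed. The map $T\mapsto\overline T$ takes values in the operators on the qubit $u_k$. It is positive and unital, and $\overline{P_k}=|1\rangle\langle1|$.

Only $S_k$ and $S_k'$ change $u_k$, so $[S,P_k]=[S_k,P_k]-[S_k',P_k]$. Each entry of $[S_k,P_k]$ is minus the modulus of the corresponding entry of $S_k$. Since $\Omega_k$ is a stochastic matrix,
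\[
\overline{[S_k,P_k]}=-t_k\sigma_x,\qquad\sigma_x=|0\rangle\langle1|+|1\rangle\langle0|,
\]
where $t_k$ is an average of numbers $(d-d')^{-2}$ with $|d-d'|\le2\ell_k$. Thus $t_k\ge0.25\,\ell_k^{-2}$.

The first two bounds in \eqref{eq:schur} also hold for $[S_k,P_k]$ and $[S_k',P_k]$, whose entries have the same moduli. Moreover $\|Q_k-P_k-[S,P_k]\|\le\|S\|\,\|[S,P_k]\|$. Therefore
\[
\big\|\overline{Q_k}-\overline{P_k}+t_k\sigma_x\big\|\le(0.04+5\cdot10^{-4}\cdot4.04)\,\ell_k^{-2}\le0.05\,\ell_k^{-2},
\]
and in particular
\begin{equation}\label{eq:PQ}
\langle+|\,\overline{P_k}-\overline{Q_k}\,|+\rangle\ge0.2\,\ell_k^{-2},\qquad\langle1|\,1-\overline{Q_k}\,|1\rangle\le0.05\,\ell_k^{-2}.
\end{equation}

\emph{Step 3: the qubit inequality.} We need only a crude version of the qubit trade-off of \cite{BLWq}. Let $Y$ be the effect that $u_k=1$ in the first rounded reading and $u_k=0$ in the second. Then $Y\ge0$ and
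\[
E_k-F_k\le Y,\qquad Y\le E_k,\qquad Y\le1-F_k .
\]
Consequently
\[
\langle+|\,\overline{E_k}-\overline{F_k}\,|+\rangle\le\operatorname{tr}\overline Y\le\langle0|\overline{E_k}|0\rangle+\langle1|\,1-\overline{F_k}\,|1\rangle .
\]
Write $e(\omega)=|\langle\omega|\overline{E_k}-\overline{P_k}|\omega\rangle|$ and $f(\omega)=|\langle\omega|\overline{F_k}-\overline{Q_k}|\omega\rangle|$. With \eqref{eq:PQ} we obtain
\begin{equation}\label{eq:qubit}
e(+)+f(+)+e(0)+f(1)\ge0.15\,\ell_k^{-2}\ge\ell_k^{-2}/8 .
\end{equation}

\emph{Step 4: one ensemble for all scales.} Choose a random product vector $\Psi$. Every $v$-qubit is in $|+\rangle$. Every qubit $u_j$ is in a state $\omega_j$ drawn independently and uniformly from $|0\rangle,|1\rangle,|+\rangle,|-\rangle$. Conditionally on $\omega_k$, the other $u$-qubits are on average maximally mixed. Jensen's inequality and \eqref{eq:qubit} give, for each $k$,
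\[
\E\big(|\langle E_k-P_k\rangle_\Psi|+|\langle F_k-Q_k\rangle_\Psi|\big)\ge\frac14\sum_\omega\big(e(\omega)+f(\omega)\big)\ge\frac{\ell_k^{-2}}{32}.
\]
Now average \eqref{eq:add} over $\Psi$. Summation by parts gives $\sum_k(\Gamma_k-\Gamma_{k-1})\ell_k^{-2}\ge\frac12\sum_k\Gamma_k\ell_k^{-2}$. This proves \eqref{eq:low}, and hence \lab{A}{2}. \fin

\itm{R}{7} (proof of \lab{A}{3}): For $\sqrt c\le s\le2L$,
\begin{equation}\label{eq:Z}
\frac c{s^2}-\frac c{4L^2}\le\Prob(Z>s)=\frac{c/s^2-c/(4L^2)}{1-c/(4L^2)}\le\frac c{s^2}.
\end{equation}

For the upper bound, take the measurement of \lab{A}{1} and move each reading to the nearest point of $[-L,L]$. The distance $D$ between the new reading and $\eta$ still satisfies \eqref{eq:tail}, and $D\le2L$. Let $0<t<2L$ and $s=t/K_1$, so that $s<L$. If $s\le\sqrt c$, then $\Prob(K_1Z>t)=1$. Otherwise \eqref{eq:Z} gives
\[
\Prob(K_1Z>t)\ge\frac{3c}{4s^2}=\frac{3K_0c}{t^2}\ge\Prob(D>t).
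\]
So $K_1Z$ stochastically dominates $D$, and $\E\Gamma(D)\le\E\Gamma(K_1Z)$.

For the lower bound, let $n\ge1$ be the largest integer with $100^{n-1}\sqrt c\le L$. Multiply the pair of \lab{A}{2} by $\sqrt c/1200$ and adjoin $m-2$ zero observables. This family has commutator bound $c$ and norms at most $L$. Applying \eqref{eq:low} to the rescaled cost, we get
\[
\mathcal E_\Gamma^m(c,L)\ge\frac1{128\cdot10^4}\sum_{j=0}^{n-1}100^{-2j}\,\Gamma\big(100^j\sqrt c/48\big).
\]
The intervals $[100^j\sqrt c,\ 200\cdot100^j\sqrt c]$, $0\le j<n$, cover the range of $Z$. By \eqref{eq:Z} the $j$-th has probability at most $100^{-2j}$. Since $200\kappa\le1/48$, the last sum is at least $\E\Gamma(\kappa Z)$. This proves \eqref{eq:main}.

Finally, $\E Z^\alpha$ lies between $2$ and $8/3$ times $c\int_{\sqrt c}^{2L}s^{\alpha-3}ds$, which gives \eqref{eq:three}. \fin

\itm{R}{8} (proof of \lab{A}{4}): (a) The bounded operators $n\sin(A/n)$ and $n\sin(B/n)$ have commutator norm at most $c$. Let $M^{(n)}$ be their joint measurement from \lab{A}{1}. Put $\overline\R=[-\infty,\infty]$. Along a free ultrafilter, the operators $\int\phi\,dM^{(n)}$ converge weakly for every $\phi\in C(\overline\R^2)$. The limit map is positive and unital, so it defines a measurement $M$ on $\overline\R^2$.

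Fix a state. Along the same ultrafilter, the couplings of \lab{A}{1} for the first marginal converge weakly on the compact space $\overline\R^2$. Since $n\sin(x/n)\to x$ pointwise, the limit couples the distribution of $M_1$ with that of $A$. The set $\{(x,y):y\in\R,\ |x-y|>s\}$ is open and includes the points with $x=\pm\infty$. Thus \eqref{eq:tail} passes to the limit, and the first reading is almost surely finite. The same holds for the second reading, so $M$ is concentrated on $\R^2$. The bound on the errors follows by the stochastic domination of \lab{R}{7}, with $L=\infty$.

(b) Take the direct sum over $n$ of the pairs of \lab{A}{2}, each multiplied by $\lambda=\sqrt{c/3}$. It has commutator bound $c$, both operators have orthonormal eigenbases, and $\|A-B\|\le\sqrt c$. Compressing a joint measurement to the $n$-th summand gives a joint measurement of the $n$-th pair, and does not increase the errors. Therefore
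\[
\varepsilon_\Gamma(M_1,A)+\varepsilon_\Gamma(M_2,B)\ge\frac1{64}\sum_{k=1}^\infty100^{-2k}\,\Gamma(\lambda100^k/4).
\]
Since $\Gamma$ is nondecreasing, this series diverges when the integral in \eqref{eq:int} does. \fin

\section{Significance of formulas \eqref{eq:1} and \eqref{eq:2} for QMS}

The assertions lead to three Observations ($\textbf{\textit{O}}$) on the questions raised in \cite{Dum}.

\itm{O}{1}: Formula \eqref{eq:1} has a universal converse for errors of order $\alpha<2$. Apply \lab{A}{4}(a) to $\lambda A$ and $B/\lambda$, for any $\lambda>0$. Every pair with commutator bound $\hbar$ then has a joint measurement with
\[
\Delta_\alpha(M_1,A)\le K_\alpha\sqrt\hbar/\lambda,\qquad\Delta_\alpha(M_2,B)\le K_\alpha\sqrt\hbar\,\lambda,
\]
where $K_\alpha$ depends only on $\alpha$. Position and momentum require an error product of order $\hbar$ \cite{BLW}. Up to a constant, no pair with the same commutator bound is harder to measure. For these errors the commutator is therefore connected with QMS, contrary to the unrestricted thesis of \cite{Dum}. \fin

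\itm{O}{2}: For errors of order $\alpha\ge2$, the thesis holds in the following exact sense. For the pair of \lab{A}{4}(b), the right side of \eqref{eq:2} never exceeds $c/2$. Every eigenvector $\psi$ of $A$ has $\Delta_\psi A=0$ and $\Delta_\psi B\le\|A-B\|\le\sqrt c$. Both sides of \eqref{eq:2} thus suggest almost perfect compatibility. Yet every joint measurement has an infinite quadratic error. \fin

\itm{O}{3}: In an input--output description of QMS it matters which statistics are compared. For the measurement of \lab{R}{1}, formula \eqref{eq:N} shows that output and input means differ by at most $\sqrt c/2$. By the triangle inequality applied to $(X-x)V=V(A-x)+N$, with $x$ either of the two means, the standard deviations differ by at most $\sqrt{c/2}$. These estimators, which are among those proposed in \cite{Dum}, are insensitive to the range $L$. The dependence on $L$ in \eqref{eq:three} appears when whole distributions are compared. \fin

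\section{On extrapolations from the canonical pair}

Three Extrapolations ($\textbf{\textit{Ep}}$) suggest themselves. Each has a Counterargument ($\textbf{\textit{Ca}}$).

\itm{Ep}{1}: Calibration on eigenstates reveals the true difficulty of a joint measurement, as it does for pairs related by a Fourier transform \cite{BLW,SRW}. \fin

\itm{Ca}{1}: The two kinds of error are known to differ in finite examples \cite{SRW}. Assertion \lab{A}{4}(b) shows that the gap can be infinite, even after optimizing the device. Measure $A$ sharply and report the result for both observables. The root-mean-square error is $0$ for $A$ on eigenstates of $A$, and at most $\sqrt c$ for $B$ on eigenstates of $B$. Over all states, no device has both quadratic errors finite. \fin

\itm{Ep}{2}: Matrices with commutator norm $c$ lie within $O(\sqrt c)$ of commuting matrices \cite{KS}, so they can be measured together with quadratic error $O(\sqrt c)$. \fin

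\itm{Ca}{2}: The pair of \lab{A}{2} lies within $0.03$ of the commuting pair $(A,A)$. Nevertheless \eqref{eq:low} gives $\Delta_2(M_1,A)^2+\Delta_2(M_2,B)^2\ge n/1024$ for every sharp or unsharp measurement. \fin

\itm{Ep}{3}: The law \eqref{eq:three} gives the error of each individual pair in terms of its commutator and its range. \fin

\itm{Ca}{3}: Its upper bound holds for every pair, but its lower bound concerns the worst pair. Position and momentum have infinite range, and their quadratic errors can be finite with product $\hbar/2$ \cite{BLW}. The pair of \lab{A}{4}(b) with $c=\hbar$ has the same commutator bound and admits no such measurement. \fin

\section{Conclusions}

A bound $c$ on the commutator guarantees that the discrepancy between reading and ideal value can be coupled with tails $O(c/s^2)$, and in the worst case it guarantees no more. This determines the optimal worst-case error for every nondecreasing cost, up to the absolute constants in \eqref{eq:main}, which we have not tried to optimize. The commutator alone controls the error exactly when $\int^\infty\Gamma(s)s^{-3}ds$ converges. The quadratic error, which is the one most often used in measurement UR, is the first power for which this fails.

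\end{document}
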